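\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Main Theorem}
\newtheorem*{level}{Level-by-level Version}
\newtheorem*{cor}{Corollary}
\newtheorem*{question}{Question}
\renewcommand{\P}{\mathbb P}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\refname}{Bibliography}

\title{Small forcing and strong cardinals,\\ by way of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Hamkins--Woodin theorem that small forcing produces no new strong or Woodin cardinals. The proof works by refining partitions. It uses no closure of the target model, no cover or approximation property, and no appeal to the measurable case.
\end{abstract}

Levy and Solovay \cite{LS} showed that forcing of size less than $\kappa$ neither creates nor destroys the measurability of $\kappa$. Hamkins and Woodin \cite{HW} did the same for strong and Woodin cardinals, where one must recover an entire extender in the ground model. They cover small sets by sets common to the ground model and its image under the embedding, recover small pieces of the extender from the Levy--Solovay theorem, and assemble the pieces with an elementary submodel. Hamkins \cite{Gap,Approx} later developed the method into a general theory, based in its final form on the approximation and cover properties. These arguments all require the target model to be closed under short sequences. Our purpose is to prove the following results of \cite{HW} more directly.

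\begin{main}
A forcing notion of size less than $\kappa$ does not change whether $\kappa$ is strong.
\end{main}

\begin{level}
Let $g\subseteq\P$ be $V$-generic, and let $\lambda$ be a successor ordinal or a limit ordinal of cofinality greater than $|\P|$. If $j:V[g]\to M[g]$ is a natural $\lambda$-strongness embedding with critical point above $|\P|$, then $j\restrict V:V\to M$ is a $\lambda$-strongness embedding definable in $V$.
\end{level}

\begin{cor}
A forcing notion of size less than $\theta$ does not change whether $\theta$ is Woodin.
\end{cor}

The second statement includes the cofinality $|\P|^+$, which is excluded in \cite{HW}.

The idea is to replace small covers by partitions into few pieces. A common cover lets two models exchange a small set, and further arguments are then needed for large ones. A common partition lets them exchange any union of its pieces, however large, since they need only exchange a set of indices. Used once, this observation puts $V_\lambda$ into $M$. Used again, it puts the extender into $V$.

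Several ingredients are borrowed. We obtain the common partition by the alternating chain and pigeonhole argument that \cite{HW} applies to covers, and our treatment of naturalness is also taken from there. Sorting points by what the conditions force about them is familiar from proofs of the Levy--Solovay theorem. The inclusion $V_\lambda\subseteq M$ is a local form of the uniqueness of ground models, due to Laver and Woodin, and Laver \cite{Lav} used that uniqueness to restrict rank-into-rank embeddings. The earlier proofs of it known to us go through cover and approximation properties (see \cite{Lav,Rei,Usu}). We assume none of these results.

Here is our terminology. A \emph{$\lambda$-strongness embedding} is an elementary embedding $j:V\to M$ into a transitive class with $V_\lambda\subseteq M$. Its critical point $\kappa$ is then \emph{$\lambda$-strong}, and $\kappa$ is \emph{strong} if it is $\lambda$-strong for all $\lambda$. The embedding is \emph{natural} if every element of $M$ is $j(h)(s)$ for some function $h$ and some seed $s\in V_\lambda$. This requires $\lambda>\kappa$, since $\kappa$ is not in the range of $j$. (It includes the case of ordinal seeds below $|V_\lambda|$, also used in \cite{HW}: each such ordinal is some $j(h)(s)$, where $h$ gives positions in a well-ordering of $V_\lambda$ that respects rank.) A cardinal $\theta$ is \emph{Woodin} if for each $A\subseteq V_\theta$ there are arbitrarily large $\kappa<\theta$ that are, for every $\lambda<\theta$, the critical point of a $\lambda$-strongness embedding $j$ with $j(A)\cap V_\lambda=A\cap V_\lambda$; see \cite[\S26]{Kan} for the equivalent definitions.

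We take the underlying set of $\P$ to be a cardinal, and we use the Quine--Rosser ordered pair, under which every infinite $V_\alpha$ is closed. Thus if $\kappa>|\P|$ is inaccessible, then $\P\in V_\kappa$, and the usual induction shows that for $\alpha\geq\kappa$ each element of $V[g]_\alpha$ has a name in $V_\alpha$.

The proof needs two general facts about forcing. Suppose that $\kappa>|\P|$ is inaccessible in $V[g]$, and that $W\subseteq V[g]$ is an inner model of ZFC which contains $\P$ and over which $g$ is generic. We identify partitions with equivalence relations, and call a partition \emph{coarse} if it has fewer than $\kappa$ pieces. It does not matter in which model the pieces are counted.
\begin{enumerate}
\item[(A)] \emph{Every coarse partition in $W[g]$ of a set $X\in W$ is refined by a coarse partition in $W$.}
\end{enumerate}
Indeed, let $\dot c\in W$ name a function $c:X\to\mu$ numbering the pieces, with $\mu<\kappa$. In $W$, sort the points $u\in X$ according to the set
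\[
\{\pair{p,i}\in\P\times\mu : p\Vdash\dot c(\check u)=\check\imath\}.
\]
This gives at most $2^{|\P\times\mu|}<\kappa$ pieces. The function $c$ is constant on each of them, because each of its values is forced by a condition in $g$.
\begin{enumerate}
\item[(B)] \emph{Suppose that in $V[g]$ a set $x\in W[g]$ is the union of an increasing sequence of sets from $W$, whose length has cofinality greater than $|\P|$. Then $x\in W$.}
\end{enumerate}
For this, let $\dot x\in W$ name $x$. Each term of the sequence is forced to be a subset of $\dot x$ by some condition in $g$, and a single $p\in g$ must serve for unboundedly many terms. Hence $x=\{u\in W: p\Vdash\check u\in\dot x\}$, which lies in $W$.

\begin{main}
If $|\P|<\kappa$ and $g\subseteq\P$ is $V$-generic, then $V$ and $V[g]$ agree on whether $\kappa$ is strong.
\end{main}

\begin{proof}
Let $\lambda>\kappa$. A $\lambda$-strongness embedding $j:V\to M$ with critical point $\kappa$ fixes $\P$ and its elements, so it lifts to $V[g]\to M[g]$ by $\tau_g\mapsto j(\tau)_g$. The lift is $\lambda$-strong because the elements of $V[g]_\lambda$ have names in $V_\lambda\subseteq M$. So strongness passes to the extension.

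For the other direction, let $j:V[g]\to N$ be any $\lambda$-strongness embedding of $V[g]$ with critical point $\kappa$, where $\lambda>\kappa$ is a successor or has cofinality greater than $|\P|$. We shall show that $\kappa$ is $\lambda$-strong in $V$. As usual, put $M=\bigcup_\alpha j(V_\alpha)$. Since $j$ maps each $V_\alpha$ elementarily into $j(V_\alpha)$, reflection shows that $j\restrict V:V\to M$ is elementary. Since $j$ is the identity on $V[g]_\kappa$, we have $M_\kappa=V_\kappa$, and so $g$ is $M$-generic. Applying $j$ to the fact that the elements of $V[g]_\alpha$ have names in $V_\alpha$ gives $N=M[g]$. Thus (A) and (B) hold for both $W=V$ and $W=M$.

\medskip
\emph{We claim first that $V_\lambda\subseteq M$.} Fix $\xi$ with $\kappa\leq\xi<\lambda$, and let $\gamma=|V_\xi|$ in $V$. Every relation on $\gamma$ in $V[g]$ lies in $M[g]$, because a well-ordering of $V_\xi$ of type $\gamma$ and the corresponding copy of the relation both belong to $V[g]_{\xi+1}\subseteq M[g]$. Every element of $V_{\xi+1}$ is coded in $V$ by a subset of $\gamma$, from which it is recovered by a Mostowski collapse. So it suffices to show that each $x\subseteq\gamma$ in $V$ belongs to $M$.

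Work in $V[g]$, and fix an infinite regular $\nu$ with $|\P|<\nu<\kappa$. Starting from the partition $R_0$ of $\gamma$ into $x$ and its complement, define coarse partitions $R_\eta$ for $\eta\leq\nu$ as follows. By (A), let $R_{\eta+1}$ be a coarse refinement of $R_\eta$, lying in $V$ if $\eta$ is even and in $M$ if $\eta$ is odd. At limits, intersect the equivalence relations; the result is coarse because $\kappa$ is inaccessible. The final relation $R_\nu$ lies in both $V[g]$ and $M[g]$. Its complement in $\gamma\times\gamma$ is the union of an increasing $\nu$-sequence of sets from $V$, and also of one from $M$. By (B), then, $R_\nu\in V\cap M$.

List the pieces of $R_\nu$ in the order of their least elements, as $\pair{C_i:i<\mu}$ with $\mu<\kappa$. This list belongs to both models. The set $I=\{i<\mu:C_i\subseteq x\}$ lies in $V_\kappa=M_\kappa$, and therefore $x=\bigcup_{i\in I}C_i$ lies in $M$.

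\medskip
\emph{We claim next that $V$ contains the extender}
\[
E=\{\pair{s,A}\in V_\lambda\times V_{\lambda+1}: s\in j(A)\}.
\]
For $\kappa\leq\xi<\lambda$, let $E_\xi$ be the part of $E$ with $s\in V_{\xi+1}$. By (A), there is in $V$ a partition $\pair{D_i:i<\mu}$ of $V_{\xi+1}\times V_{\lambda+1}$, with $\mu<\kappa$, such that $E_\xi$ is a union of pieces. Choose in $V$ a point $\pair{s_i,A_i}$ from each $D_i$. The sequence $\pair{s_i:i<\mu}$ is coded by $\{\pair{i,u}:u\in s_i\}\in V_{\xi+1}$, so it lies in $M$ by the first claim. The sequence $\pair{j(A_i):i<\mu}=j(\pair{A_i:i<\mu})$ lies in $M$ as well. Hence the set $J=\{i<\mu:s_i\in j(A_i)\}$ lies in $M_\kappa=V_\kappa$, and therefore $E_\xi=\bigcup_{i\in J}D_i$ lies in $V$. If $\lambda=\xi+1$, then $E=E_\xi$. Otherwise $E$ is the increasing union of the $E_\xi$. As $\P$ preserves cofinalities above $|\P|$, fact (B) gives $E\in V$.

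\medskip
What remains is the standard construction of an extender ultrapower. Let
\[
H=\{j(h)(s): h\in V\text{ is a function on }V_\lambda,\ s\in V_\lambda\}.
\]
This makes sense because $V_\lambda\subseteq j(V_\lambda)$ by the first claim. The constant functions and the identity show that $H$ includes the range of $j\restrict V$ and $V_\lambda$. Since pairs of seeds are seeds, choosing witnesses in $V$ verifies the Tarski--Vaught criterion for $H\prec M$. Moreover,
\[
j(h)(s)\in j(h')(s')\iff
\bigl\langle\pair{s,s'},\{\pair{u,u'}:h(u)\in h'(u')\}\bigr\rangle\in E,
\]
and likewise for equality. So $V$ can define from $E$ a copy $\operatorname{Ult}(V,E)$ of $H$, in which $j(a)$ is represented by the constant function with value $a$. Consequently, if $\pi:H\to M_0$ is the transitive collapse, then $M_0$ and the elementary embedding $j_0=\pi\circ(j\restrict V):V\to M_0$ are definable in $V$. Since $\pi$ fixes $V_\lambda$ pointwise, $j_0$ has critical point $\kappa$ and $V_\lambda\subseteq M_0$. Thus $\kappa$ is $\lambda$-strong in $V$. If $\kappa$ is strong in $V[g]$, this applies to every successor $\lambda>\kappa$, so $\kappa$ is strong in $V$.
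\end{proof}

Naturalness played no part in this argument. Its only role is to identify $j_0$ with $j\restrict V$.

\begin{level}
For $\lambda$ a successor ordinal or a limit ordinal of cofinality greater than $|\P|$, each natural $\lambda$-strongness embedding $j:V[g]\to M[g]$ with critical point above $|\P|$ restricts to a $\lambda$-strongness embedding $V\to M$ definable in $V$.
\end{level}

\begin{proof}
In the notation above, it suffices to show that $H=M$, for then $\pi$ is the identity. By naturalness, any $a\in M$ has the form $j(\dot h)_g(\sigma_g)$ for names $\dot h\in V$ and $\sigma\in V_\lambda$. Some $p\in g$ forces over $M$ that $j(\dot h)(\sigma)=\check a$. This defines $a$ in $M$ from the parameters $\P$, $p$, $j(\dot h)$ and $\sigma$, all of which lie in $H\prec M$. So $a\in H$.
\end{proof}

The hypothesis on the cofinality of $\lambda$ was used only once, to pass from the sets $E_\xi$ to their union. For every $\lambda>\kappa$, the proof still shows that $V_\lambda\subseteq M$ and that each $E_\xi$ is in $V$. Hamkins and Woodin asked whether small forcing can raise the degree of strongness of a cardinal, and we leave the following case of their question unanswered.

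\begin{question}
If $|\P|<\kappa$ and $\lambda$ is a limit ordinal of cofinality at most $|\P|$, can $\kappa$ be $\lambda$-strong in $V[g]$ without being so in $V$?
\end{question}

Woodin cardinals are unaffected by this question, since successor levels suffice for them.

\begin{cor}
If $|\P|<\theta$ and $g\subseteq\P$ is $V$-generic, then $V$ and $V[g]$ agree on whether $\theta$ is Woodin.
\end{cor}

\begin{proof}
Suppose that $\theta$ is Woodin in $V[g]$, and let $A\subseteq V_\theta$ be in $V$. Take any witness $\kappa>|\P|$ for $A$ in $V[g]$. For each successor $\lambda$ between $\kappa$ and $\theta$, the proof of the Main Theorem turns a witnessing embedding $j$ into a $\lambda$-strongness embedding $j_0$ of $V$ with critical point $\kappa$. Since $\pi$ fixes $V_\lambda$ pointwise, $j_0(A)\cap V_\lambda=j(A)\cap V_\lambda=A\cap V_\lambda$. So $\kappa$ is a witness for $A$ in $V$.

Suppose now that $\theta$ is Woodin in $V$, and let $A=\dot A_g\subseteq V[g]_\theta$. Take any witness $\kappa>|\P|$ in $V$ for the set $B=\{\pair{\tau,p}\in V_\theta:p\Vdash\tau\in\dot A\}$, and lift a witnessing embedding $j$ for a given $\lambda$ between $\kappa$ and $\theta$. For a name $\tau\in V_\lambda$, we have $\tau_g\in A$ exactly when $\pair{\tau,p}\in B$ for some $p\in g$. By elementarity, the same holds for $j(A)$ and $j(B)$. Since $B$ and $j(B)$ agree on $V_\lambda$, the sets $A$ and $j(A)$ agree on $V[g]_\lambda$. So $\kappa$ is a witness for $A$ in $V[g]$.
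\end{proof}

\end{document}
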